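# Gauge-invariant determination of the $K_{e3}$ radiative corrections beyond the point-like limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the virtual-photon corrections to the inclusive $K\to\pi e^+\nu(\gamma)$ rate at $\mathcal O(e^2p^4)$ and leading order in $1/N_c$. The most precise existing analysis uses a hadronic tensor that violates the Ward identities. We show that this leaves an uncancelled electron mass singularity of about $1.6\times10^{-3}$. In the consistent result that singularity cancels, as do the chiral logarithms in the normalization, and the vector current introduces one finite constant into the rate. We obtain $\delta_\mathrm{EM}^{K^0e}=11.2(5)\times10^{-3}$ and $\delta_\mathrm{EM}^{K^+e}=-0.1(6)\times10^{-3}$. The second value lies below the accepted one by more than four times its quoted error. The uncertainties are three to four times smaller than in chiral perturbation theory at $\mathcal O(e^2p^2)$.

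---

Leptonic and semileptonic kaon decays give different values of the Cabibbo-Kobayashi-Maskawa matrix element $V_{us}$ [3]:

$$|V_{us}|=0.2252(5)\ \ (K_{\mu2}),\qquad |V_{us}|=0.22308(55)\ \ (K_{l3}).\tag{1}$$

Before this difference is attributed to new physics, every Standard Model input must be under control. This work concerns one of them, the long-distance electromagnetic correction $\delta_\mathrm{EM}^{Ke}$.

Following the early work of Ginsberg [5], this correction was calculated in chiral perturbation theory (ChPT) at $\mathcal O(e^2p^2)$ [6,7]. Lattice calculations of the axial $\gamma W$-box have since fixed the low-energy constants [8,9], leaving an uncertainty of $1.9\times10^{-3}$ from $\mathcal O(e^2p^4)$. Seng, Galviz, Gorchtein and Meißner [1–3] included meson form factors in Sirlin's representation [10] and obtained the current best values,

$$\delta_\mathrm{EM}^{K^0e}=11.6(3)\times10^{-3},\qquad \delta_\mathrm{EM}^{K^+e}=2.1(5)\times10^{-3}.\tag{2}$$

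Ref. [4] examined the electron mass singularities in that framework and concluded that they cancel, as the Kinoshita-Lee-Nauenberg (KLN) theorem [11] requires.

In this letter we first show that the cancellation fails for the momentum-dependent Born tensor specified in Ref. [2]. We then calculate the form factor effects in a gauge-invariant way, including the hadronic vertex correction, which Refs. [1–3] keep only at $\mathcal O(e^2p^2)$ apart from its infrared divergence. The method follows the $\mathcal O(e^2p^4)$ analysis of $\pi,K\to e\nu$ by Cirigliano and Rosell [12]. The short-distance terms and the lattice box are taken over from Ref. [1]. Intermediate steps are given in the appendices.

Our goal is the correction to the photon-inclusive rate of $K(p)\to\pi(p')e^+(p_e)\nu(p_\nu)$. We define

$$P=p+p',\quad \Delta=p-p',\quad t=\Delta^2,\quad \bar F^\mu=\bar f_+(t)P^\mu+\bar f_-(t)\Delta^\mu,$$

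where a bar denotes division by $f_+(0)$. All formulas are written for $K^0_{e3}$, with

$$M=M_\pi,\quad \kappa=M_K^2-M_\pi^2,\quad \sigma=2p'\!\cdot p_e=s-M^2,\quad \rho=2p'\!\cdot p_\nu=\kappa-t-\sigma,$$

and $\ell=\ln(|\sigma|/M^2)$. The $K^+_{e3}$ formulas follow from $p\leftrightarrow-p'$, which gives $M=M_K$, $\kappa=M_\pi^2-M_K^2$ and $s=(p-p_e)^2$. We keep $m_e$ only in logarithms.

We begin with the virtual corrections. Let $q$ be the photon momentum, and set

$$w=\Delta-q,\quad E=q^2-2p_e\!\cdot q,\quad D=q^2+2p'\!\cdot q,\quad a^\mu=(2p'+q)^\mu/D.$$

We normalize the two hadronic correlators of Ref. [1] as $T^{\mu\nu}=-iV_{us}^*f_+(0)\tau^{\mu\nu}$ and $\Gamma^\mu=-V_{us}^*f_+(0)G^\mu$. Their Ward identities read

$$q_\mu\tau^{\mu\nu}=\bar F^\nu,\qquad G^\mu-w_\nu\tau^{\mu\nu}=\bar F^\mu.\tag{3}$$

Write $\hat v=\gamma\cdot v$ and $\int_q=\int d^4q/(i\pi^2)$. Let $\cong$ denote equality between the lepton spinors, up to terms that only shift $f_-$. The integral $I_\mathfrak{A}$ of Ref. [1] then becomes

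$$\delta\bar f_+\hat P\cong-\frac{\alpha}{4\pi}\int_q\frac{\hat N}{q^2E},$$

$$N^\lambda=\frac{2p_e\!\cdot q}{q^2}q^\lambda\tau^\mu{}_\mu+2p_{e\mu}\tau^{\mu\lambda}-\Delta_\mu\tau^{\lambda\mu}+G^\lambda-i\epsilon^{\mu\nu\alpha\lambda}q_\alpha\tau_{\mu\nu}.\tag{4}$$

The mass singularity comes from $q=xp_e$ with $0<x<1$. In this region $\int_q\phi(q)/(q^2E)\to-\ln m_e^2\int_0^1dx\,\phi(xp_e)$.

The first term of $N^\lambda$ drops out there. Indeed $2p_e\cdot q/q^2=1-E/q^2$, where the second piece has no lepton pole and the first is multiplied by $\hat q\,v_e=0$. Since $\gamma^\nu\hat q\gamma^\mu v_e=2q^\mu\gamma^\nu v_e$, the $\epsilon$-term equals $q_\nu\tau^{\lambda\nu}-q_\mu\tau^{\mu\lambda}$. Therefore

$$N^\lambda\to\Big(\frac2x-1\Big)q_\mu\tau^{\mu\lambda}+\big(G^\lambda-w_\nu\tau^{\lambda\nu}\big).\tag{5}$$

If Eq. (3) holds, this is $(2/x)\bar f_+(t)P^\lambda$. That is the value for which real and virtual singularities cancel, because collinear emission does not change $t$.

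The Born approximation in Eqs. (27)–(29) of Ref. [2] is instead

$$\tau_B^{\mu\nu}=F(q^2)\big\{a^\mu[\bar f_+(P+q)^\nu+\bar f_-w^\nu]-g^{\mu\nu}(\bar f_+-\bar f_-)\big\},$$

$$G_B^\mu=F(q^2)\,(\kappa\bar f_++w^2\bar f_-)\,a^\mu.\tag{6}$$

Here $F$ is the electromagnetic form factor with $F(0)=1$, and $\bar f_\pm$ are evaluated at $w^2$. Using $q\cdot a=1$ and $w\cdot(P+q)=\kappa-D$, one finds

$$q_\mu\tau_B^{\mu\lambda}\cong G_B^\lambda-w_\nu\tau_B^{\lambda\nu}\cong\bar f_+\big((1-x)t\big)P^\lambda\qquad(q=xp_e).$$

Ref. [2] notes that the electromagnetic Ward identity holds only if the $q$-dependence of the form factors is neglected. Equation (5) shows that the neglected part is singular. The rate retains the relative correction

$$\delta_\mathrm{sing}(t)=\frac\alpha\pi\ln\frac{\Lambda^2}{m_e^2}\int_0^1\frac{dx}{x}\Big[1-\frac{\bar f_+((1-x)t)}{\bar f_+(t)}\Big]=\frac\alpha\pi\ln\frac{\Lambda^2}{m_e^2}\,\ln\bar f_+(t),\tag{7}$$

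where $\Lambda$ is a hadronic scale. The last step uses the monopole $\bar f_+=M_V^2/(M_V^2-t)$ of Ref. [2], with $M_V=884.4$ MeV.

Nothing else in that calculation can cancel Eq. (7). Its bremsstrahlung amplitude is gauge invariant and has the exact collinear limit. Its three-point function and forward box do not involve $m_e$.

The Dalitz average of $\ln\bar f_+$ is $0.047$, so $\delta_\mathrm{sing}\simeq1.6\times10^{-3}$ in both channels for $\Lambda=M_V$. This is eight times the uncertainty assigned to the non-Born terms. It is not compensated by the measured slope, which is extracted using point-like radiative corrections that contain no such term.

We now construct the consistent result. At leading order in $1/N_c$, the $\mathcal O(e^2p^4)$ amplitude consists of local terms and of photon loops with one vertex from the $\mathcal O(p^4)$ Lagrangian [13].

Let $V_\mu$ be the external vector field and $J^\nu$ the lowest-order meson current. After integration by parts, the two-meson part of the $L_9$ operator is $-rJ^\nu_a(D^\mu V_{\mu\nu})_a$ with $r=2L_9/F_\pi^2$. A remainder bilinear in field strengths combines with $L_{10}$. Apart from that remainder, the vector tensor is

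$$\begin{aligned}\tau^{\mu\nu}={}&(1+r_Wt)\,\tau_2^{\mu\nu}+\bar f_-\,(a^\mu w^\nu+g^{\mu\nu})+r_\gamma\,(q^2\tau_2^{\mu\nu}-q^\mu P^\nu)\\&+r_W\big[(w^2-t)\tau_2^{\mu\nu}+(\Delta+w)^\mu P^\nu\big]+2r_W\,(P\!\cdot q\,g^{\mu\nu}-P^\mu q^\nu),\end{aligned}\tag{8}$$

with $\tau_2^{\mu\nu}=a^\mu(P+q)^\nu-g^{\mu\nu}$. For the corresponding real-photon tensor see Ref. [14].

The last three structures are separately transverse. We label their coefficients $r_\gamma$ (electromagnetic radius) and $r_W$ (weak slope), although $r_\gamma=r_W=r=1/M_V^2$ at this order. The contact term $(\Delta+w)^\mu P^\nu$ restores the Ward identity and is missing from Eq. (6).

The $\bar f_-$ term is a total derivative acting on the lepton current, so it drops out for $m_e=0$. The $L_9+L_{10}$ and anomalous vertices give vanishing loops. Appendix A shows this and evaluates the three transverse structures, with the results in Table I. We use the $\overline{\mathrm{MS}}$ scheme and the abbreviations

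$$\mathcal L=\ln\frac{\mu^2}{M^2},\quad A=M^2(\mathcal L+1),\quad B=\mathcal L+2-\frac{\sigma\ell}{s},$$

$$Y=\frac76\mathcal L+\frac{28}9,\quad Z=2\mathcal L+5-3\ell+\frac{\sigma\ell}{s}.$$

**Table I.** Contributions to $\mathrm{Re}\,\delta\bar f_+$ in units of $\alpha/4\pi$.

| Structure in Eq. (8) | $\gamma W$-box | Hadronic vertex and leg |
|---|---|---|
| third | $r_\gamma(A/2-\sigma B)$ | $0$ |
| fourth | $r_W[\rho B-(\sigma+\rho)Y+A/2-tZ]$ | $r_W(\sigma+\rho)Y$ |
| fifth | $0$ | $-r_WA$ |

The full virtual correction is $\bar f_+(t)$ times the point-like one, plus

$$R=\frac{\alpha}{4\pi}\Big\{r_\gamma\Big(\frac A2-\sigma B\Big)+r_W\Big(\rho B-\frac A2-tZ\Big)\Big\}=\frac{\alpha r}{4\pi}\big\{(\rho-\sigma)B-tZ\big\}.\tag{9}$$

There is no $\ln m_e$ in $R$, so the KLN cancellation is restored.

The tree-level Dalitz density is proportional to $\sigma\rho-M^2t$, which is symmetric under $\sigma\leftrightarrow\rho$. At $t=0$, the angular average of the box therefore contains $-\frac76r\kappa\mathcal L$, and the hadronic vertex cancels it. Each of these two terms affects the rate at the level of $(\alpha/2\pi)r\kappa\mathcal L\simeq\pm0.34\times10^{-3}\,\mathcal L$. Keeping form factors in $I_\mathfrak{A}$ but not in the three-point function spoils this cancellation.

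The local terms are linear in $t$, $\rho-\sigma$ and the squared meson masses. Their axial part is the non-forward correction to the lattice box, which we treat as in Ref. [1]. Current algebra forbids a constant from the vector current when $M_K=M_\pi$ [10]. The vector part is therefore

$$\delta\bar f_+^\mathrm{\,loc}=\frac{\alpha r}{4\pi}\big[c\,\kappa+c'(\rho-\sigma)+c''t\big].\tag{10}$$

By Eq. (9), $c$ is finite and independent of $\mu$. The $c'$ term integrates to zero at each $t$. The $c''$ term only changes the form factor slope, which is taken from experiment.

To make the last statement precise, we define the measured shape $\bar f_+(t)$, with $\bar f_+(0)=1$, through the photon-inclusive pion spectrum:

$$\frac{d\Gamma}{dt}=\Big(\frac{d\Gamma}{dt}\Big)_\mathrm{pt}\bar f_+(t)^2\,(1+\delta_0).\tag{11}$$

The first factor includes the point-like radiative corrections and the forward box. Meson mass shifts in loops and $\pi^0$–$\eta$ mixing are assigned to the form factor and to $\delta_\mathrm{SU(2)}$, as in Refs. [1,7]. Taking $t\to0$ in Eqs. (9) and (10) gives

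$$\delta_0=\frac{\alpha}{2\pi}r\kappa\,(c+j),\qquad j=6\int_0^1dy\,y(1-y)(2y-1)\,\frac{\sigma\ell}{s}\Big|_{\sigma=\kappa y}.\tag{12}$$

This expression has no chiral logarithm. Numerically, $j=0.242$ for $K^0_{e3}$ and $j=0.081$ for $K^+_{e3}$.

Symmetry does not fix $c$. Appendix C evaluates it in the minimal vector dominance model that satisfies both Ward identities, and finds $c=-13/36$. We use this central value with an uncertainty of $\pm1$, to cover resonances absent from the model.

Next we turn to bremsstrahlung. Its structure-dependent part does not contribute to $\delta_0$. In the rest frame of $\Delta$, the photon and lepton momenta are $\mathcal O(\sqrt t)$, while $p$ and $p'$ are $\mathcal O(\kappa/\sqrt t)$. The point-like amplitude is then $\mathcal O(\kappa/\sqrt t)$, and every structure-dependent $\mathcal O(p^4)$ term is $\mathcal O(r\kappa\sqrt t)$. Their interference is a relative correction of order $\alpha rt$, up to logarithms, and belongs to the shape in Eq. (11).

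It remains to integrate the point-like spectrum with the weight $\bar f_+^2=1+2rt$. Appendix B reduces this to one dimension. In units $M=1$, let $\langle\cdots\rangle$ denote the average over $\sigma$ between $0$ and $\kappa$ with weight $\sigma^2(\kappa-\sigma)^2/s$. We need three functions:

$$g=9-\frac{8\pi^2}3+4\pi^2\theta(\sigma)-6\ell+4\ell\ln s+8\,\mathrm{Li}_2(-\sigma)+\frac1\sigma+\Big(3+\frac2\sigma-\frac1{\sigma^2}\Big)\ln s,\tag{13}$$

$$\bar t=\frac{\sigma(\kappa-\sigma)}{3s},$$

$$T=\Big(1+\frac{\kappa-\sigma}{3s}\Big)\Big[2\varphi-\frac\sigma3+\frac{\sigma(s+1)-2s\ln s}{\sigma^2}\Big]+\frac{2(\kappa-\sigma)\varphi}{3\sigma},\tag{14}$$

with $\varphi=s\ln s-\sigma$. Here $g$ is the inclusive point-like correction and $\bar t$ is the tree-level mean of $t$ at fixed $s$. The function $T$ describes the shift of that mean caused by radiation.

We can now compare with existing results. In the standard parameterization,

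$$\Gamma\propto S_\mathrm{EW}|V_{us}f_+(0)|^2I_{Ke}\,(1+\delta_\mathrm{EM}^{Ke}+\delta_\mathrm{SU(2)}).$$

With the short-distance conventions of Ref. [1], our result is

$$\delta_\mathrm{EM}^{Ke}=\delta_\mathrm{SD}+2\Box^{VA}_{\gamma W}+\frac\alpha{4\pi}\langle g\rangle+\frac{\alpha r}{2\pi}\Big[\langle\bar tg\rangle-\langle\bar t\rangle\langle g\rangle+\langle T\rangle\Big]+\delta_0,\tag{15}$$

where

$$\delta_\mathrm{SD}=\frac{\alpha}{4\pi}U+\delta^\mathrm{QED}_\mathrm{HO}-(S_\mathrm{EW}-1),\qquad U=4\ln\frac{M_Z^2}{M^2}-\ln\frac{M_W^2}{M^2}+2\tilde a_g.$$

The inputs are $\tilde a_g=-0.083$, $\delta^\mathrm{QED}_\mathrm{HO}=0.0010$ and $S_\mathrm{EW}=1.0232$ [1]. The box is $\Box^{VA}_{\gamma W}=2.437(44)\times10^{-3}$ for $K^0_{e3}$ and $3.22(7)\times10^{-3}$ for $K^+_{e3}$ [1,8,9]. A next-to-leading-logarithmic matching such as that of Ref. [15] would refine the factor common to both channels.

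We evaluated the averages by hand, using a ten-interval trapezoidal rule in $\ln s$ with endpoint corrections. In units $M=1$, for $K^0_{e3}$ and $K^+_{e3}$ respectively,

$$\langle g\rangle=9.27,\ -4.83;\qquad\langle\bar tg\rangle-\langle\bar t\rangle\langle g\rangle=0.98,\ -0.04;\qquad\langle T\rangle=18.9,\ 0.32.$$

**Table II.** The terms of Eq. (15), in units of $10^{-3}$.

| | $\delta_\mathrm{SD}$ | $2\Box^{VA}_{\gamma W}$ | $\langle g\rangle$ term | slope term | $\delta_0$ |
|---|---|---|---|---|---|
| $K^0_{e3}$ | $0.44$ | $4.87$ | $5.38$ | $0.57$ | $-0.04$ |
| $K^+_{e3}$ | $-3.97$ | $6.45$ | $-2.80$ | $0.10$ | $0.09$ |

Adding the entries of Table II gives

$$\begin{aligned}\delta_\mathrm{EM}^{K^0e}&=11.2(3)_c(3)_\mathrm{ho}(2)_\mathrm{sh}(1)_\mathrm{lat}(1)_\mathrm{NF}\times10^{-3}=11.2(5)\times10^{-3},\\ \delta_\mathrm{EM}^{K^+e}&=-0.1(3)_c(2)_\mathrm{ho}(2)_\mathrm{sh}(1)_\mathrm{lat}(4)_\mathrm{NF}\times10^{-3}=-0.1(6)\times10^{-3}.\end{aligned}\tag{16}$$

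The uncertainties have the following origins.

- "$c$" is the variation of $c$ by $\pm1$.
- "ho" covers meson loops and higher chiral orders. We take the larger of two estimates. The first is $(\alpha/2\pi)M_K^2/(4\pi F_\pi)^2=0.2\times10^{-3}$. The second is the shift from using the charge radii of Ref. [2] for $r_\gamma$ in Eq. (9) at $\mu=M_V$, which is $-0.27\times10^{-3}$ for $K^0_{e3}$ and $+0.11\times10^{-3}$ for $K^+_{e3}$.
- "sh" allows for experimental cuts, which make the fitted shape differ slightly from Eq. (11). We use the larger of the two structure-dependent bremsstrahlung uncertainties of Ref. [1].
- "lat" and "NF" are the lattice and non-forward uncertainties of the axial box, taken from Ref. [1].

Except for "lat", these are power-counting estimates and not bounds.

Two published calculations provide checks. First, the matching relations of Ref. [9] give, for $K^0_{e3}$,

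$$\delta_\mathrm{SD}+2\Box^{VA}_{\gamma W}=e^2\Big(\frac83X_1-X_6\Big)+\frac{\alpha}{4\pi}\Big(3\ln\frac{M_\rho^2}{M^2}+\frac52\Big),$$

with $\frac83\to-\frac{16}3$ for $K^+_{e3}$. Here $X_6$ is the long-distance part of $X_6^\mathrm{phys}(M_\rho)$. Ref. [7] uses $X_1=-3.7\times10^{-3}$ and $X_6=10.4\times10^{-3}$. It also divides by the physical phase-space integral, which supplies a factor $0.911$. With these choices the first three terms of Eq. (15) give $9.95\times10^{-3}$ and $0.96\times10^{-3}$. The published values are $9.9\times10^{-3}$ and $1.0\times10^{-3}$.

Second, Table I of Ref. [2] lists the "Born minus convection" term with and without form factors. Form factors change it from $3.6$ to $4.1$ for $K^0_{e3}$, and from $-1.8$ to $0.1$ for $K^+_{e3}$, in units of $10^{-3}$. Undoing this change turns Eq. (2) into $11.1\times10^{-3}$ and $0.2\times10^{-3}$, both within about $0.3\times10^{-3}$ of Eq. (16). The disagreement is thus confined to the term built from Eq. (6). After Eq. (7) is subtracted, the remaining difference has opposite signs in the two channels, as expected for terms proportional to $\kappa$. This explains why the $K^0_{e3}$ value moves so little.

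To conclude, we have obtained the $K_{e3}$ radiative corrections with gauge-invariant form factor effects. The errors in Eq. (16) are slightly larger than those quoted in Eq. (2), but the latter do not cover the spurious term (7). The best earlier results free of that term have an uncertainty of $1.9\times10^{-3}$, which we reduce by a factor of three to four.

The $K^+_{e3}$ correction falls by $2.2\times10^{-3}$. With the inputs of Ref. [3], $|V_{us}f_+(0)|$ from that channel rises from $0.21714$ to $0.21737$, a shift as large as the uncertainty from isospin breaking. The $K_Le$ value rises from $0.21617$ to $0.21621$, and the coefficient of the ratio $R_V$ in Ref. [1] falls by $0.04\%$. These shifts do not remove the discrepancy in Eq. (1).

We have not recalculated $K_{\mu3}$. The analysis of Ref. [3] uses the same Born tensor and the same three-point function, so it needs a similar revision. Further progress in $K_{e3}$ requires lattice determinations of $c$ and of the non-forward axial box.

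## Appendix A: The loops of Table I

We work in Feynman gauge and $d=4-2\epsilon$ dimensions, and quote real parts of the coefficient of $\hat P$. With $n=p_e-q$, the box and the hadronic vertex are

$$-\frac{\alpha}{4\pi}\int_q\frac{\gamma^\nu\hat n\gamma^\mu\tau_{\mu\nu}}{q^2E},\qquad+\frac{\alpha}{4\pi}\int_q\frac{(2p'-q)_\mu\gamma_\nu\tau_c^{\mu\nu}}{q^2(q^2-2p'\!\cdot q)}.\tag{A1}$$

Here $\tau_c$ is the pole-free part of Eq. (8), evaluated with $P\to P-q$ and $w=\Delta$. The Dirac equation gives $\hat p\cong\hat p'\cong\hat P/2$ and $\bar u_\nu\hat w\hat n=\bar u_\nu E$. Writing $P+q=2p-w$ then yields

$$\mathcal N\equiv\gamma^\nu\hat n\gamma^\mu\tau_{2\mu\nu}\cong\frac{4\hat p\,\hat n\,\hat p'-E(2\hat P+\hat q)}{D}+(d-2)\hat n.\tag{A2}$$

With $L_e=\ln(M^2/m_e^2)$, the one- and two-point integrals are $\int_q1/D=A$, $\int_q1/(ED)=B$ and

$$\int_q\frac{\{1,\,q^\alpha,\,q^\alpha q^\beta\}}{q^2D}=\Big\{\mathcal L+2,\ -\frac{\mathcal L+1}{2}p'^\alpha,\ \Big(\frac{\mathcal L}6+\frac5{18}\Big)M^2g^{\alpha\beta}+\Big(\frac{\mathcal L}3+\frac29\Big)p'^\alpha p'^\beta\Big\},$$

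$$\int_q\frac{\{1,\,q^\alpha\}}{q^2E}=\Big\{\mathcal L+L_e+2,\ \frac{\mathcal L+L_e+1}{2}p_e^\alpha\Big\}.$$

In the triangle $1/(q^2ED)$, the Feynman shift is $q\to q+z[(1-\xi)p_e-\xi p']$. The resulting mass term is $z^2\Lambda_0$, with $\Lambda_0=\xi(\xi s-\sigma)+(1-\xi)^2m_e^2$. The rank-two triangle has $g^{\alpha\beta}$ coefficient $(B+1)/4$, and

$$\int_0^1d\xi\,\frac{\{\xi,\ 1-\xi,\ \xi(1-\xi)\}}{\Lambda_0}=\Big\{-\frac\ell s,\ \ \frac\ell s-\frac{L_e+2\ell}{\sigma},\ \ -\frac1s-\frac{M^2\ell}{s^2}\Big\}.$$

For $X[\phi]=\int_q\phi\,\mathcal N/(q^2E)$ these integrals give

$$X[q^2]=\sigma B-\frac A2,\qquad X[E]=\sigma Y-\frac A2,$$

$$X[2q\!\cdot p_\nu]=t\,(L_e+\mathcal L+3-Z)-\rho\,(Y-B).\tag{A3}$$

*Third structure.* The box integral is $X[q^2]$, since the $q^\mu P^\nu$ term is scaleless. In the hadronic graphs, $1/q^2$ is replaced by $2r_\gamma$. The vertex then gives $-r_\gamma A$ and the leg gives $+r_\gamma A$.

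*Fourth structure.* Use $w^2-t=E-2q\cdot p_\nu$. The contact term has numerator $\hat P(2\hat n\hat p_\nu+E)$ and integrates to $t(\mathcal L+L_e+3)$. Adding $X[E]-X[2q\cdot p_\nu]$ cancels $L_e$ and gives the box entry. After $q\to-q$, the vertex is

$$\int_q\frac{[2(\sigma+\rho)+2q\!\cdot\!\Delta-D](\hat P+\hat q)}{q^2D}=(\sigma+\rho)Y.$$

*Fifth structure.* The box is $\mathcal O(m_e^2)$. The vertex reduces to $2\int_q(\hat q-2\hat p')/(q^2-2p'\!\cdot q)=-A$.

*Vanishing terms.* The $\bar f_-$ structure gives $\mp(3\mathcal L+7)/4$ in the box and the vertex, which cancel. The $L_9+L_{10}$ vertex and the anomalous contact vertices are proportional to the photon field strength. Attached to the lepton, they give $\mathcal O(m_e^2)$. Attached to the charged meson, they give $\int_q(q^\alpha p'^\beta-q^\beta p'^\alpha)/(q^2D)=0$. The anomalous kaon pole is proportional to $w^\nu$. It therefore cancels the lepton propagator and leaves an $\epsilon$-tensor with only two independent momenta.

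## Appendix B: The inclusive point-like correction

Set $M=1$ and $\lambda=\ln(1/M_\gamma^2)$, with $M_\gamma$ a photon mass. For $\tau_2$, Eq. (4) becomes

$$\hat N\cong\mathcal N+2\hat P-\frac{E}{q^2}\,\hat q\;a\cdot(P+q),$$

$$\int_q\frac{\hat N}{q^2E}=2\sigma C_0-2\ell-\frac12-\frac{p'\!\cdot P}{2}\Big(\lambda-\frac52\Big).$$

The scalar triangle is

$$2\sigma C_0=\ell^2-\tfrac12L_e^2+(L_e+2\ell)\lambda-\pi^2\theta(\sigma)-2\,\mathrm{Re\,Li}_2(s/\sigma).$$

Two further terms are taken from Refs. [1,3]:

$$2(\delta\bar f_+)_\mathrm{I}=\frac{\alpha}{4\pi}\Big(U+L_e+2\lambda-\frac32\Big)+\delta_\mathrm{HO}^\mathrm{QED},\qquad(\delta\bar f_+)_\mathrm{III}=-\frac{\alpha}{4\pi}\frac{p'\!\cdot\Delta}{2}\Big(\lambda-\frac52\Big).$$

Apart from $U$, $\delta_\mathrm{HO}^\mathrm{QED}$ and the axial box, the virtual correction to the rate in units of $\alpha/4\pi$ is then

$$g_V=L_e^2+L_e-2(L_e+2\ell-2)\lambda-4\ell^2+4\ell+4\ell\ln s+4\,\mathrm{Li}_2(-\sigma)-\frac{11}2-\frac{2\pi^2}3+4\pi^2\theta(\sigma).\tag{B1}$$

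For a real photon of momentum $k$, the amplitude is proportional to [7]

$$\bar u_\nu\hat p\Big[J\cdot\varepsilon^*+\frac{\hat k\hat\varepsilon^*}{2p_e\!\cdot k}\Big]v_e,\qquad J=\frac{p_e}{p_e\!\cdot k}-\frac{p'}{p'\!\cdot k}.$$

We fix $Q=p'+p_e+k$ with $Q^2=s$, and set $\zeta=2p_e\cdot k$, $b=2p'\cdot k$ and $y=\sigma-b$. The squared amplitude is $\chi\cdot V$, where $\hat\chi=\hat p\hat p_\nu\hat p$ and

$$V=-J^2p_e+J+\frac{2(1-J\!\cdot p_e)}{\zeta}\,k.$$

At tree level $V=p_e$. The angular average replaces $\chi$ by a multiple of $Q$. The relative real correction is therefore $(\alpha/4\pi)\int d\zeta\,db\;2Q\!\cdot V/\sigma^2$, with

$$2Q\!\cdot V=\frac{2(\sigma^2+y^2)}{b\,\zeta}-\frac{4m_e^2\sigma}{\zeta^2}-\frac{4y(1+b)}{b^2}-2-\frac4b,\qquad\frac{m_e^2b}{y}<\zeta<\frac{by}{1+b}.\tag{B2}$$

The $\zeta$ integral equals

$$\frac{2(\sigma^2+y^2)}{b}\ln\frac{y^2}{m_e^2(1+b)}-\frac{4y(\sigma+y)}{b}-\frac{2y(2+b)}{1+b}.$$

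We integrate this from $b=b_0$ to $\sigma$ and divide by $\sigma^2$. Photons with $|b|<|b_0|$ add the standard soft factor

$$8(\nu-1)\ln\frac{|b_0|}{M_\gamma}+4+4\nu-4\nu^2-\frac{2\pi^2}{3},\qquad\nu=\ell+\frac{L_e}2.$$

The sum is

$$g_R=2(L_e+2\ell-2)\lambda-L_e^2-L_e+4\ell^2-10\ell-2\pi^2+\frac{29}2+4\,\mathrm{Li}_2(-\sigma)+\frac1\sigma+\Big(3+\frac2\sigma-\frac1{\sigma^2}\Big)\ln s.\tag{B3}$$

Both $\lambda$ and $L_e$ cancel in $g=g_V+g_R$, which is Eq. (13). For $\sigma\to0^+$, $g$ reduces to the Coulomb term plus the relativistic limit of Sirlin's correction to the antineutrino spectrum [16].

For the slope term, let $K=p_e+k$, so that $t=\zeta+2p_\nu\cdot K$. In the rest frame of $Q$, the vectors $p_\nu$ and $\chi$ are null and point in opposite directions, with $2p_\nu^0=(\kappa-\sigma)/\sqrt s$. Averaging over that direction gives $\bar t$ at tree level, and

$$T=\frac1{\sigma^2}\int d\zeta\,db\,\Big[\Big(1+\frac{\kappa-\sigma}{3s}\Big)\zeta\,2Q\!\cdot V+\frac{\kappa-\sigma}{3}\,2K\!\cdot V\Big].$$

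Here $2K\cdot V=4y/b+2-4\zeta(1+b)/b^2$. The $\zeta$ integrals of $\zeta\,2Q\cdot V$ and $2K\cdot V$ are, respectively,

$$\frac{2y\sigma^2}{1+b}-y^2+\frac{y^2}{(1+b)^2}\qquad\text{and}\qquad\frac{2y\sigma}{1+b}.$$

Integrating over $b$ gives Eq. (14). For $K^+_{e3}$ the same steps apply with $b$ and $\sigma$ negative.

## Appendix C: The constant $c$ in vector dominance

We couple the mesons minimally to degenerate massive Yang–Mills fields that mix with the external currents [17]. Set $M_V=1$ and $t=0$. A current leg of momentum $k$ then carries the factor $(g^{\mu\nu}-k^\mu k^\nu)/(1-k^2)$, and the low-energy expansion of the tensor is Eq. (8). The local terms (10) come from the region $q\sim1$, which we expand in the external momenta [18].

With $F=1/(1-q^2)$, the pole part of the tensor is

$$\tau^{\mu\nu}_\mathrm{pole}=\frac{F}{1-w^2}\,a^\mu(P+q-\kappa w)^\nu.$$

The rest of the tensor is at most linear in $P$. It does not contribute at the required order, because all scalar products of $\Delta$, $p_e$ and $p_\nu$ vanish at $t=0$.

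Define $h=1/[d(d+2)]$ and $N_\epsilon=1/\epsilon+\ln\mu^2$. The vacuum integrals are $\int_qF^4/q^2=-1/3$ and

$$K_2=\int_q\frac{F^2}{q^4}=-N_\epsilon-2,\quad K_3=\int_q\frac{F^3}{q^4}=-N_\epsilon-\frac52,\quad K_6=\int_q\frac{F^2}{q^6}=-2N_\epsilon-3.$$

Expanding Eq. (A2) and averaging over the direction of $q$, the box integral is

$$\begin{aligned}\mathcal B&=\Big[\sigma\Big(2-\frac4d\Big)+M^2\Big(12h-\frac4d\Big)\Big]K_6+4h\kappa K_3-\Big(1-\frac1d\Big)\kappa K_2\\&=-2\sigma(N_\epsilon+1)+M^2\Big(N_\epsilon+\frac53\Big)+\kappa\Big(\frac7{12}N_\epsilon+\frac{59}{72}\Big).\end{aligned}$$

In this model, the covariant divergence of the weak current is the bare squared-mass difference times a local meson bilinear. Let $(\alpha/4\pi)\Pi$ be the self-energy of the charged meson. At $t=0$, the hadronic correction in units of $\alpha/4\pi$ is then

$$\mathcal H=\frac12\Pi'(M^2)+\frac1\kappa\Big[\Pi(M^2)-\int_q\frac{\tau^\mu{}_\mu}{q^2}\Big].$$

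The terms of fourth order in the momenta are

$$\Pi(k^2)=\Big[16(d-1)h\,k^4-4\Big(1-\frac1d\Big)k^2(k^2-M^2)\Big]K_6,$$

$$\begin{aligned}\int_q\frac{\tau^\mu{}_\mu}{q^2}={}&16(d-1)hM^4K_6+M^2\kappa\Big(\frac4d-12h\Big)(K_6+2K_3)\\&+\kappa^2\Big[\Big(\frac2d-4h\Big)K_3+\frac19-\Big(1-\frac1d\Big)K_2\Big].\end{aligned}$$

They give $\mathcal H=M^2(N_\epsilon+\frac53)-\kappa(\frac5{12}N_\epsilon+\frac{13}{24})$. Using $\rho=\kappa-\sigma$, we find

$$\mathcal H-\mathcal B=(\sigma-\rho)(N_\epsilon+1)-\frac{13}{36}\kappa.\tag{C1}$$

The pole cancels the divergence of Eq. (9) at $t=0$, and the $M^2$ terms cancel as current algebra requires. These are two independent checks of the calculation. Comparison with Eq. (10) gives $c=-13/36$.
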